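# Provable control of chimera states in driven oscillator networks through linear augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work we prove that linear augmentation can place the coherent and incoherent domains of a chimera state at arbitrary positions in a network of Lorenz oscillators. The network may have any bounded common drive and may be coupled through the $z$ variables on any directed graph. One passive linear system is attached to one variable of each node. For every initial condition in a prescribed ball, the coherent nodes lock to their set points and the largest conditional Lyapunov exponent is positive. For almost every such initial condition, the rescaled incoherent nodes have the statistics of independent Lorenz oscillators, to any prescribed accuracy. These nodes use a two-stage augmentation. For the single-stage scheme studied numerically by Khatun and Jafri, we find the exact threshold for global control at constant drive and large decay parameter. We also show that strong single-stage augmentation always destroys incoherence.

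## I. INTRODUCTION

In a chimera state, one part of an ensemble of identical oscillators moves in synchrony while the rest does not [1]. One route to such states is induced multistability. Lorenz oscillators under a common drive can have two attractors that support synchrony and a third that does not, and the ensemble splits among them [2]. The basins are intertwined, so the resulting pattern is hard to predict.

Several methods have been proposed to control chimeras. Their position can be moved by gradient control [3] and their lifetime extended by feedback [4]. They can also be induced by pinning [5], and an adjoint-based reduction for position and phase control appeared recently [6]. These studies rely on simulations or on reduced descriptions. On the rigorous side, Bick and Ashwin gave persistence results for chaotic weak chimeras in coupled populations of phase oscillators [7].

Linear augmentation (LA) couples an oscillator to a damped linear system. It has been used to target fixed points and to remove bistability [8,9], although Karnatak showed that it can fail even in simple systems [10]. The work closest to ours is that of Khatun and Jafri, later published with Punetha [11]. They augmented the $x$ variables of driven Lorenz oscillators and found numerically that each node can be sent to a chosen attractor. They also reported that the control does not depend on the initial conditions or on the coupling. To our knowledge no published work proves such a statement. The incoherent domain is the main difficulty, because the usual stability arguments establish only convergence.

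In this work we prove that LA can realize every chimera pattern, on every graph and for every bounded drive (Theorem 1). The incoherent nodes carry identical controllers, yet their statistics are arbitrarily close to independent. We also determine when the scheme of Ref. [11] is globally effective (Theorem 2), and we show that its desynchronizing effect cannot survive at large strength (Theorem 3). All results are analytical.

Section II describes the network. Section III gives the controllers and the main theorem. Section IV treats the control region of the single-stage scheme. Section V proves the main theorem, and Section VI discusses its scope.

## II. DYNAMICS OF THE DRIVEN NETWORK

We consider $N$ response systems

$$
\begin{aligned}
\dot x_i&=\sigma(y_i-x_i),\qquad \dot y_i=rx_i-y_i-x_iz_i,\qquad \dot z_i=x_iy_i-\beta z_i+g_i,\\
g_i&=\varepsilon_1\,(z_d(t)-z_i)+\sum_j A_{ij}(z_j-z_i),
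\end{aligned}\tag{1}
$$

with $\sigma=10$, $r=28$, $\beta=8/3$, $\varepsilon_1>0$ and arbitrary weights $A_{ij}\ge0$. We write $b=\beta+\varepsilon_1$. The drive $z_d$ is any bounded continuous signal. The ensemble of Ref. [11] has $A=0$, $\varepsilon_1=0.7$ and a Rössler drive. Conditional Lyapunov exponents are those of the response with the drive held fixed.

Let $\varphi_t$ be the flow of the free Lorenz system, which has $g_i=0$. We use two published facts.

**(F1)** [12,13] The Lorenz attractor $\Lambda$ is compact and asymptotically stable, and its only fixed point is the origin. Over $\Lambda$ there is a continuous invariant splitting $E^s\oplus E^{cu}$ of dimensions 1 and 2. The line $E^s$ is uniformly contracted, and for some $C,c_0>0$,

$$|\det D\varphi_t|_{E^{cu}}|\ge C^{-1}e^{c_0t}\qquad(t\ge0).$$

**(F2)** [13,14] The attractor carries a unique physical measure $\nu$, and the flow is Bernoulli with respect to $\nu$.

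Averages over $n$ independent Lorenz oscillators are therefore averages over the product measure $\nu^{\otimes n}$. We denote them by $\langle\cdot\rangle$.

## III. EFFECT OF AUGMENTING THE NODES

Divide the nodes in any way into two coherent groups $G_+,G_-$ and an incoherent group $G_0$ of size $n\ge1$. The design has one small parameter $\mu$, and we set

$$\Omega=\mu^{-3},\qquad \kappa=\sqrt{1-\mu^2}.$$

### A. Case I: coherent nodes

A node of $G_\pm$ receives ordinary LA in its $y$ variable:

$$
\dot y_i=rx_i-y_i-x_iz_i+\Omega u_i,\qquad \dot u_i=-\Omega u_i-\Omega(y_i-B_i).\tag{2}
$$

Here $B_i=B_\pm$ for $i\in G_\pm$. The two set points are arbitrary. The choice $B_\pm=\pm\sqrt{b(r-1)}$ selects the two wings of the attractor.

### B. Case II: incoherent nodes

A node of $G_0$ is augmented in its $z$ variable, and the linear system is itself augmented:

$$
\begin{aligned}
\dot z_i&=x_iy_i-\beta z_i+g_i+\kappa\Omega v_i,\\
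\dot v_i&=-\Omega v_i-\kappa\Omega z_i+\mu\Omega w_i,\\
\dot w_i&=-\beta w_i-\mu\Omega v_i .
\end{aligned}\tag{3}
$$

Both controllers are passive, since their couplings are skew-symmetric and their internal dynamics is damped. Neither measures the drive or another node.

One stage of LA acts like friction. Two stages act like a large inertia, as in the familiar conversion of an inductor into a capacitor by a gyrator. To see this, drop the index and put

$$
X=\mu x,\quad Y=\mu y,\quad S=\mu^2z+\mu\kappa w,\quad P=\kappa z-\mu w .
$$

Then $z=S+\kappa P$, and the node obeys exactly

$$
\begin{aligned}
\dot X&=\sigma(Y-X), & \dot P&=\Omega v+\kappa\mu^{-2}XY+\kappa g-\beta P,\\
\dot Y&=rX-Y-XS-\kappa XP, & \dot v&=-\Omega P-\Omega v,\\
\dot S&=XY-\beta S+\mu^2g .
\end{aligned}\tag{4}
$$

We show below that $P=O(\mu)$ after a short transient. The variables $(X,Y,S)$ then form a nearly free Lorenz system, in which the drive and the network are attenuated by $\mu^2$.

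### C. The controlled chimera

**Theorem 1.** Fix the network, the groups, the set points, numbers $D,R,\theta>0$, and a continuous function $\Phi$ on $\mathbb R^{3n}$. There is $\mu_0>0$ such that the following holds for every $0<\mu<\mu_0$ and every drive with $|z_d|\le D$. Consider the solutions whose initial state, including the controllers, lies in the ball of radius $R$ about the origin.

(i) Every such solution is bounded, and for $i\in G_\pm$,
$$\limsup_{t\to\infty}\big(|x_i-B_i|+|y_i-B_i|\big)\le\theta .$$
If $i,j$ lie in the same coherent group and $A_{il}=A_{jl}$ for all $l\ne i,j$, then these two nodes synchronize completely and exponentially.

(ii) Along every such solution the largest conditional Lyapunov exponent is at least $c_0/8$.

(iii) For Lebesgue-almost every such initial state,
$$
\limsup_{t\to\infty}\left|\frac1t\int_0^t\Phi\big((\mu x_i,\mu y_i,z_i)_{i\in G_0}\big)\,dt'-\langle\Phi\rangle\right|\le\theta .
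$$

Finitely many observables can be treated together by taking the smallest $\mu_0$. Symmetry and uniqueness of $\nu$ give $\langle X\rangle=0$. Part (iii) therefore makes the mean-square difference between any two incoherent nodes close to $2\langle X^2\rangle$. It also makes the mean square of their mean field close to $\langle X^2\rangle/n$. These are the values for independent oscillators, and they exclude clusters inside $G_0$.

The condition in (i) holds for global coupling and for $A=0$. When $A=0$ the nodes do not interact. For observables of pairs, one value of $\mu_0$ then serves for all $N$, provided each node starts within radius $R$.

## IV. DETERMINATION OF THE CONTROL REGION

We now examine the scheme of Ref. [11]. There $A=0$, so it is enough to study one node:

$$
\begin{aligned}
\dot x&=\sigma(y-x)+\varepsilon_2u, & \dot u&=-Ku-\varepsilon_2(x-B),\\
\dot y&=(r-z)x-y, & \dot z&=xy-bz+\varepsilon_1z_d(t).
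\end{aligned}\tag{5}
$$

Here $K,\varepsilon_2>0$, and we put $k=\varepsilon_2^2/K$.

### A. Exact threshold

For a constant drive $\bar z$, let $\bar r=r-\varepsilon_1\bar z/b$, and assume $\bar r>1$. The fixed points satisfy

$$
y=\frac{\bar r b\,x}{b+x^2},\qquad (\sigma+k)x-kB=\sigma y .\tag{6}
$$

Choose one of them, mark it with a star, and define

$$
\rho=r-z^*=\frac{\bar r b}{b+x^{*2}},\qquad a=\sigma\Big(1-\frac\rho2\Big),\qquad c=\frac\sigma2\sqrt{\rho\bar r},\qquad k_*=c-a .
$$

Let $K_*=k_*+\sqrt{2ck_*}$ if $k_*>0$, and let $K_*=0$ otherwise.

**Theorem 2.** (a) If $k<k_*$, or if $k=k_*$ and $x^*\ne0$, there is another fixed point. Global control is then impossible.

(b) If $k>k_*$ and $K\ge K_*$, the fixed point is globally exponentially stable. For every drive sufficiently close to $\bar z$ in the supremum norm, all solutions converge exponentially to one another. They end within $O(\sup|z_d-\bar z|)$ of the fixed point.

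*Proof.* (a) Subtract the starred version of Eq. (6) and divide by $x-x^*$. The other fixed points are the roots, different from $x^*$, of
$$(\sigma+k)x^2+\sigma\rho x^*x+b(\sigma+k-\sigma\rho)=0 .$$
Since $\rho x^{*2}=b(\bar r-\rho)$, the discriminant is $4b[c^2-(a+k)^2]$. Since $\rho\le\bar r$, we have $a+c>0$. Hence $k<k_*$ gives two distinct real roots. At $k=k_*$ the double root has the opposite sign to $x^*$.

(b) Deviations from the fixed point, marked by tildes, obey

$$
\dot{\tilde y}=\rho\tilde x-\tilde y-x\tilde z,\qquad \dot{\tilde z}=y^*\tilde x+x\tilde y-b\tilde z .\tag{7}
$$

The terms containing $x$ cancel in the derivative of $\tilde y^2+\tilde z^2$, as in the standard argument for Lorenz synchronization [15]. Put $e=\sigma(\tilde y-\rho\tilde x/2)$. Using $\rho^2+y^{*2}/b=\rho\bar r$, we get

$$
\frac{\sigma^2}{2}\frac{d}{dt}(\tilde y^2+\tilde z^2)=c^2\tilde x^2-e^2-\sigma^2b\Big(\tilde z-\frac{y^*\tilde x}{2b}\Big)^2 .\tag{8}
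$$

The other two equations form a linear system with input $e$:
$$\dot{\tilde x}=-a\tilde x+\varepsilon_2\tilde u+e,\qquad \dot{\tilde u}=-K\tilde u-\varepsilon_2\tilde x .$$
Its transfer function from $e$ to $\tilde x$ is $(s+K)/\Delta(s)$, where $\Delta(s)=(s+a)(s+K)+kK$. The hypotheses give $a+k>0$, $a+K>0$ and $(a+K)^2\ge c^2+2cK$. Thus $\Delta$ is Hurwitz, and for real $\omega$,
$$
|\Delta(i\omega)|^2-c^2(\omega^2+K^2)\ge\big[K(k-k_*)-\omega^2\big]^2+2cK^2(k-k_*)>0 .
$$
The gain is therefore less than $1/c$. The bounded real lemma [16] gives a positive definite quadratic form $Q(\tilde x,\tilde u)$ and a number $\epsilon>0$ with
$$\dot Q\le e^2-c^2\tilde x^2-\epsilon(\tilde x^2+\tilde u^2+e^2).$$
By Eq. (8), the form $V=Q+\sigma^2(\tilde y^2+\tilde z^2)/2$ has a negative definite derivative. This proves global exponential stability.

A varying drive adds $\sigma^2\varepsilon_1\tilde z(z_d-\bar z)$ to $\dot V$, which gives the stated ultimate bound. The difference of two solutions obeys Eq. (7) with $(\rho,y^*)$ replaced by $(r-z,y)$ of the second solution. Eventually this changes $\dot V$ only by a small quadratic form, so the difference decays exponentially. ∎

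The targets of Ref. [11] are $B=\pm\sqrt{b(\bar r-1)}$. For them $x^*=B$ and $\rho=1$. Hence, for $K\ge K_*$, global control holds **if and only if**

$$
\varepsilon_2^2>\tfrac12K\sigma\big(\sqrt{\bar r}-1\big).\tag{9}
$$

For $\bar z=0$ we have $k_*\approx21.46$ and $K_*\approx55.15$. The values $K=5$, $\varepsilon_2=4$ of Ref. [11] give $k=3.2$. With the drive frozen at zero, two other fixed points therefore remain. If they are unstable, simulations need not detect them.

For general $B$ we always have $K_*<2\sigma\bar r$. Thus for $K\ge2\sigma\bar r$ the control region in the $(B,k)$ plane is exactly the set where the fixed point is unique. The only point left undecided is the cusp $B=0$, $k=\sigma(\bar r-1)$.

### B. Loss of incoherence at large strength

The next result allows every $K$ and every bounded drive. Let $f(t)=\varepsilon_1z_d(t)-br$, and choose $H>0$ with $|f|\le H$. Define

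$$
W=\frac{H}{2\sqrt{b-1}},\qquad\gamma=\sigma+K,\qquad\omega^2=\varepsilon_2^2-\frac{(\sigma-K)^2}{4}.
$$

**Theorem 3.** Suppose that $\omega^2>0$ and

$$
\gamma\omega>\sigma\,[(K+b)W+H].\tag{10}
$$

Then, for every $B$, all solutions of Eq. (5) converge exponentially to one another, and

$$
\limsup_{t\to\infty}|x-B|\le\frac{2\sigma\,[\,|K-1|W+|B|(K+W)\,]}{\gamma\omega-2\sigma W}.\tag{11}
$$

If $B=0$, then $x$ and $y$ tend to zero.

*Proof.* With $Z=z-r$ we have the classical estimate [17]
$$\tfrac12\tfrac{d}{dt}(y^2+Z^2)=-y^2-bZ^2+fZ\le W^2-(y^2+Z^2).$$
Since Eq. (10) is strict, we may increase $W$ slightly. The convex set $y^2+Z^2\le W^2$ is then forward invariant and is entered by every solution. The pair $(x,u)$ is bounded, because it is a stable linear system driven by $y$.

In the variational equation put
$$\phi=\delta u/\varepsilon_2,\qquad p=\delta y-Z\phi,\qquad q=\delta z+y\phi .$$
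These variables eliminate $\delta x$:
$$
\begin{aligned}
\dot p&=-p-xq+[(K+b-1)Z-f]\phi,\\
\dot q&=xp-bq+(b-1-K)y\phi,\\
\ddot\phi&+\gamma\dot\phi+(\omega^2+\gamma^2/4)\phi=-\sigma\,\delta y .
\end{aligned}
$$
Let $\alpha=(K+b-1)W+H$, $I=p^2+q^2$, $\chi=\dot\phi+\gamma\phi/2$ and $E=\chi^2+\omega^2\phi^2$. Then
$$
\dot I\le-I+\alpha^2\phi^2,\qquad \dot E=-\gamma E-2\sigma\chi\,\delta y,\qquad \delta y^2\le(\alpha+W)\Big(\frac I\alpha+W\phi^2\Big).
$$
The last bound is the Cauchy–Schwarz inequality applied to $\delta y=p+Z\phi$.

For $0<\vartheta<1$, set $\lambda=\sigma^2(\alpha+W)/(\gamma\alpha\vartheta^2)$. Using $-2\sigma\chi\,\delta y\le\gamma\vartheta\chi^2+\sigma^2\delta y^2/(\gamma\vartheta)$, we obtain
$$
\frac{d}{dt}(E+\lambda I)\le-(1-\vartheta)(\gamma\chi^2+\lambda I)-\Big[\gamma\omega^2-\frac{\sigma^2(\alpha+W)^2}{\gamma\vartheta^2}\Big]\phi^2 .
$$
By Eq. (10) the bracket is positive for $\vartheta$ close to 1. On the absorbing set, $E+\lambda I$ is uniformly equivalent to the squared length of the variation. All variations therefore decay exponentially. Integrating along the segment between two states proves the first claim.

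Next, $d=x-B$ satisfies
$$\ddot d+\gamma\dot d+(\omega^2+\gamma^2/4)d=\sigma[(K-1)y-KB-Z(B+d)].$$
The impulse response of the left side has $L^1$ norm at most $2/(\gamma\omega)$. Also $\gamma\omega>2\sigma W$, because $b>2$. Taking upper limits, and letting $W$ return to its original value, gives Eq. (11). For $B=0$ the set $x=y=u=0$ is invariant, so it attracts every solution. ∎

Take $\varepsilon_1=0.7$, $K=5$ and any drive with $0\le z_d\le269$, a range much wider than that of the Rössler signal. We may then use $H=br$, and Eq. (10) holds for $\varepsilon_2\ge234$. For $B=\pm\sqrt{27b}\approx\pm9.53$, Eq. (11) gives $\limsup|x-B|<3.2$. Every node thus reaches the chosen wing from every initial condition.

However, the nodes also synchronize for the intermediate values of $B$ that Ref. [11] uses to obtain incoherence. That effect is confined to a bounded range of $\varepsilon_2$, which is the reason for the different controller in Eq. (3).

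## V. ROBUSTNESS AND STABILITY OF THE CONTROLLED STATES

We now prove Theorem 1. The elimination of fast variables follows Tikhonov's method [18]. The volume estimate adapts the method of Bowen and Ruelle [19] and its later developments [20] to a time-dependent perturbation of several Lorenz flows. Constants $C$ do not depend on $\mu$, on the starting time, or on the drive with $|z_d|\le D$.

### A. Elimination of the fast variables

Let $\xi=(X_i,Y_i,S_i)_{i\in G_0}$ and $\zeta=(x_i,z_i)_{i\in G_\pm}$. Let $\eta$ collect the pairs $(P_i,v_i)$ for $i\in G_0$ and $(y_i-B_i,u_i)$ for $i\in G_\pm$. This affine change of variables preserves null sets and Lyapunov exponents. The network becomes

$$
\dot\xi=\mathcal L(\xi)+N_1,\qquad \dot\zeta=\mathcal A\zeta+\mathcal B\xi+\ell(t)+N_2,\qquad \dot\eta=\mu^{-3}\mathcal J\eta+\mu^{-2}N_3 .\tag{12}
$$

Here $\mathcal L$ consists of $n$ free Lorenz fields, whose flow we again call $\varphi_t$. The matrix $\mathcal J$ has diagonal blocks $\left(\begin{smallmatrix}0&1\\-1&-1\end{smallmatrix}\right)$, so $\|e^{\mathcal Jt}\|\le Ce^{-t/2}$. The affine part of the $\zeta$ equation is
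$$
\dot x_i=\sigma(B_i-x_i),\qquad \dot z_i=B_ix_i-bz_i+\varepsilon_1z_d+\sum_jA_{ij}(z_j-z_i),
$$
with $z_j$ replaced by $S_j$ when $j\in G_0$.

On bounded sets, all $N_l$ and their first derivatives with respect to the state are bounded. Moreover $N_1$, $N_2$ and their derivatives with respect to $(\xi,\zeta)$ are $O(|\eta|+\mu^2)$.

The matrix $\mathcal A$ is block triangular. By Gershgorin's theorem its eigenvalues have real part at most $-\min(\sigma,b)$. Since $\varepsilon_1>0$, we can fix
$$\beta<a_1<a_2<\min(\sigma,b),\qquad\text{and then}\qquad\|e^{\mathcal At}\|\le Ce^{-a_2t}.$$
Augmenting the coherent nodes in $y$ is what makes them contract faster than $\beta$.

The *reduced system* consists of the first two equations of (12) with $N_1=N_2=0$. Its time-$\tau$ map, extended by $\eta\mapsto0$, is

$$
F^0(\xi,\zeta,\eta)=\Big(\varphi_\tau\xi,\ e^{\mathcal A\tau}\zeta+\int_0^\tau e^{\mathcal A(\tau-t)}[\mathcal B\varphi_t\xi+\ell(t_0+t)]\,dt,\ 0\Big).\tag{13}
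$$

The derivative $DF^0$ depends only on $\xi$.

**Lemma 1.** Fix $\tau>0$ and a bounded set of states at time $t_0$. For small $\mu$ and $0\le t\le\tau$, the pair $(\xi,\zeta)(t_0+t)$ is within $C\mu$ of the reduced solution, and

$$
|\eta(t_0+t)|\le Ce^{-t/(2\mu^3)}|\eta(t_0)|+C\mu .\tag{14}
$$

The true time-$\tau$ map and its derivative are within $C\mu$ of $F^0$ and $DF^0$.

*Proof.* While the solution stays in a fixed large ball, variation of constants gives Eq. (14). Thus $\int_0^\tau|\eta|\,dt=O(\mu)$, and Gronwall's inequality gives the estimate for $(\xi,\zeta)$. For small $\mu$ these two bounds prevent the solution from leaving the ball.

The same argument applies to a unit initial variation. While its length is below a fixed large constant, $|\delta\eta|\le Ce^{-t/(2\mu^3)}+O(\mu)$. Then $(\delta\xi,\delta\zeta)$ solves the reduced variational equation up to a term whose time integral is $O(\mu)$ in absolute value. These bounds keep the length below the constant and give the last claim. ∎

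### B. Rates of contraction and expansion

An ergodic measure on $\Lambda$ other than the mass at the origin has a zero exponent along the flow. By (F1), its two exponents on $E^{cu}$ are therefore zero and a positive number. At the origin, the exponents on $E^{cu}$ are a positive number and $-\beta$.

The uniform subadditive ergodic theorem [21] states that the maximal growth rate of a continuous cocycle is the supremum of its rates over ergodic measures. Hence

$$
|D\varphi_tV|\ge C^{-1}e^{-a_1t}|V|\qquad(V\in E^{cu}).\tag{15}
$$

The Lorenz field has divergence $-41/3$ and areas in $E^{cu}$ grow, so $\|D\varphi_t|_{E^s}\|\le Ce^{-41t/3}$.

Let $M=\Lambda^n$. For $p\in M$, let $E_p$ be the sum of the $n$ planes $E^{cu}$. Let $\mathcal S_p$ be the sum of the $n$ lines $E^s$ and all the $\zeta$ and $\eta$ directions. Write $\pi_p$ for the projection onto $E_p$ along $\mathcal S_p$. Equation (13) and $a_2<41/3$ give

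$$
\pi_{\varphi_\tau p}\,DF^0(p)=D\varphi_\tau\,\pi_p,\qquad \|DF^0(p)|_{\mathcal S_p}\|\le Ce^{-a_2\tau},\tag{16}
$$

with $C$ independent of $\tau$. We now fix $\tau$ so large that three conditions hold:

- $\|e^{\mathcal A\tau}\|\le1/2$;
- the upper bound in Eq. (16) is at most a quarter of the factor $C^{-1}e^{-a_1\tau}$ in Eq. (15);
- $|\det D\varphi_\tau|_{E_p}|\ge e^{nc_0\tau/2}$ for all $p\in M$.

Let $F_j$ denote the true map from time $j\tau$ to time $(j+1)\tau$.

### C. The coherent domain

Choose $R_1$ larger than the initial values of $|\zeta|$ and $|\eta|$. Take it also so large that $F^0$ maps $|\zeta|\le R_1$ into $|\zeta|\le R_1-1$ whenever $\operatorname{dist}(\xi,M)\le1$.

Since $M$ is asymptotically stable, it has arbitrarily small compact neighborhoods $\mathcal U$ with $\varphi_\tau\mathcal U\subset\operatorname{int}\mathcal U$. For any such $\mathcal U$ and all small $\mu$, Lemma 1 shows that every $F_j$ maps
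$$\mathcal D=\{\xi\in\mathcal U,\ |\zeta|\le R_1,\ |\eta|\le R_1\}$$
into itself.

The initial value of $\xi$ is $O(\mu R)$, and the origin belongs to $M$. Hence **the whole initial ball lies in $\mathcal D$** for small $\mu$. Below we shrink $\mathcal U$, and then $\mu$, finitely many times.

All these solutions are bounded, and Eq. (14) gives $|\eta|\le C\mu$ for $t\ge\tau$. Together with $\dot x_i=\sigma(y_i-x_i)$, this proves the first claim of (i).

For two nodes as in the second claim, the difference of their inputs is $-(\varepsilon_1+d_{ij})(z_i-z_j)$ with $d_{ij}\ge0$. Their differences, with $\tilde\eta=(\tilde y,\tilde u)$, satisfy
$$
\begin{aligned}
\dot{\tilde x}&=-\sigma\tilde x+\sigma\tilde y,\qquad \dot{\tilde z}=-(b+d_{ij})\tilde z+y_i\tilde x+x_j\tilde y,\\
\dot{\tilde\eta}&=\Omega\mathcal J\tilde\eta+\big((r-z_i)\tilde x-x_j\tilde z-\tilde y,\ 0\big).
\end{aligned}
$$
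Take a positive definite $Q$ with $Q\mathcal J+\mathcal J^TQ=-\mathrm{Id}$, and let $V=C_1\tilde x^2+\tilde z^2+\tilde\eta^TQ\tilde\eta$. For large $C_1$, the terms of $\dot V$ that involve only $\tilde x$ and $\tilde z$ are negative definite. Apart from $-\Omega|\tilde\eta|^2$, every other term contains a factor $\tilde\eta$ and has a bounded coefficient. So $\dot V$ is negative definite for large $\Omega$, which completes (i).

### D. The conditional Lyapunov exponent

Define the cones $\mathcal C_p=\{V:|V-\pi_pV|\le\Gamma|\pi_pV|\}$. If $V\in\mathcal C_p$ and $V'=DF^0(p)V$, the choice of $\tau$ gives
$$|V'-\pi V'|\le(\Gamma/4+C_\tau)|\pi V'|,\qquad \pi=\pi_{\varphi_\tau p},$$
with $C_\tau$ independent of $\Gamma$. Fix $\Gamma>4C_\tau$. Then $DF^0(p)$ maps the cone into a cone of half the width. Compactness, continuity of the splitting and Eq. (16) now give the following.

**Lemma 2.** For every $\epsilon>0$ there is $\delta_1>0$ with this property. Suppose that $p,p'\in M$, that $|p'-\varphi_\tau p|\le\delta_1$, and that a matrix $U$ satisfies $\|U-DF^0(p)\|\le\delta_1$. Then $U$ maps nonzero vectors of $\mathcal C_p$ to nonzero vectors of $\mathcal C_{p'}$. For each $2n$-dimensional subspace $\Sigma\subset\mathcal C_p$,
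$$
|\det\pi_{p'}U|_\Sigma|\ \ge\ e^{-\epsilon\tau}\,|\det D\varphi_\tau|_{E_p}|\;|\det\pi_p|_\Sigma| .
$$

Take $\epsilon=c_0/4$. Along any solution, let $p_j$ be a point of $M$ nearest to $\xi(j\tau)$. For small $\mathcal U$ and $\mu$, Lemma 2 applies at every step with $U=DF_j$. Volumes in $E_{p_0}$ thus grow at a rate of at least $nc_0/2-\epsilon\ge nc_0/4$. This space has dimension $2n$, so the norm of the derivative grows at a rate of at least $c_0/8$. This proves (ii).

### E. Entropy and independence

Let $\Psi$ be the continuous function on $M$ defined by
$$\int_0^t\Psi(\varphi_{t'}p)\,dt'=\log|\det D\varphi_t|_{E_p}| .$$
It is a sum of $n$ copies of the corresponding function $\psi$ on $\Lambda$. Write $h(m)$ for the entropy of $\varphi_1$ with respect to a flow-invariant probability measure $m$.

**Lemma 3.** On $M$ we have $h(m)\le\int\Psi\,dm$, with equality only if $m=\nu^{\otimes n}$.

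*Proof.* First let $n=1$ and let $m$ be ergodic. At the origin the inequality is strict. Otherwise $\int\psi\,dm$ is the only positive exponent, and the claim is Ruelle's inequality. Equality makes $m$ an SRB measure, and an ergodic SRB measure whose only zero exponent is along the flow is physical [22]. Then $m=\nu$ by (F2). The ergodic decomposition extends this to all $m$.

For general $n$, with marginals $m_i$,
$$h(m)\le\sum_ih(m_i)\le\sum_i\int\psi\,dm_i=\int\Psi\,dm .$$
Equality forces $m_i=\nu$ and additivity of entropy. We deduce independence by Berg's argument [23].

Let $\mathcal P$ be a finite partition depending on the first oscillator, and $\mathcal Q$ one depending on the others. Additivity passes to the powers $\varphi_l$ and, by Pinsker's formula, to factors. With $H_m$ the Shannon entropy,
$$
h(\varphi_l,\mathcal P)+h(\varphi_l,\mathcal Q)=h(\varphi_l,\mathcal P\vee\mathcal Q)\le h(\varphi_l,\mathcal Q)+H_m(\mathcal P|\mathcal Q).
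$$
A Bernoulli system has trivial tail, so $h(\varphi_l,\mathcal P)\to H_m(\mathcal P)$ as $l\to\infty$. Thus $H_m(\mathcal P|\mathcal Q)\ge H_m(\mathcal P)$, and the partitions are independent. Induction on $n$ finishes the proof. ∎

**Lemma 4.** Let $\Theta$ be continuous with $\langle\Theta\rangle<0$. Then for some $s>0$ the pressure
$$\sup_m\Big[h(m)+\int(s\Theta-\Psi)\,dm\Big]$$
is negative.

*Proof.* Entropy is upper semicontinuous for $C^\infty$ systems [24], so the supremum is attained. If the claim fails, there are $s_l\to0$ and measures $m_l$ for which the bracket is nonnegative. Lemma 3 gives $\int\Theta\,dm_l\ge0$. A limit point $m$ then satisfies $\int\Theta\,dm\ge0$ and $h(m)\ge\int\Psi\,dm$. By Lemma 3 it equals $\nu^{\otimes n}$, which contradicts $\langle\Theta\rangle<0$. ∎

### F. The incoherent domain

Take $\Theta=\pm(\Phi-\langle\Phi\rangle)-\theta/2$, treating each sign in turn. Choose $s$ from Lemma 4, and choose $\epsilon>0$ so that the pressure is less than $-3\epsilon$. Let $\delta_1$ be given by Lemma 2. Choose $0<\delta\le\min(\delta_1/4,1/2)$ so that $p\in M$ and $|\xi-p|\le2\delta$ imply
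$$
s|\Theta(\xi)-\Theta(p)|\le\epsilon,\qquad\|DF^0(\xi)-DF^0(p)\|\le\delta_1/2 .
$$

By the variational principle [19], there are a multiple $T$ of $\tau$ and a finite set $\mathcal E\subset M$ with two properties. Every orbit segment of length $T$ in $M$ stays within $\delta$ of the orbit of some point of $\mathcal E$, and

$$
\sum_{p\in\mathcal E}\exp\int_0^T(s\Theta-\Psi)(\varphi_tp)\,dt\le e^{-3\epsilon T}.\tag{17}
$$

Now shrink $\mathcal U$ and $\mu$. By Lemma 1, we may assume that over each interval $[kT,(k+1)T]$ the path $\xi$ stays within $\delta$ of an orbit in $M$. We may also assume $\|DF_j-DF^0\|\le\delta_1/2$ wherever $\operatorname{dist}(\xi,M)\le1$ and $|\zeta|,|\eta|\le R_1$. Every solution from $\mathcal D$ then has a code $p^0,p^1,\ldots\in\mathcal E$ with

$$
|\xi(kT+t)-\varphi_tp^k|\le2\delta\qquad(0\le t\le T).\tag{18}
$$

Fix a word $p^0,\ldots,p^{J-1}$. Let $\mathcal T$ be the compact set of initial states in $\mathcal D$ that satisfy Eq. (18) for $k<J$. We claim that

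$$
\operatorname{vol}\mathcal T\le C\prod_{k<J}\exp\Big(\epsilon T-\int_0^T\Psi(\varphi_tp^k)\,dt\Big).\tag{19}
$$

Suppose $\mathcal T$ is nonempty, and let $p_j$ be the reference point in Eq. (18) at time $j\tau$, using the new block at each junction. Then $|p_{j+1}-\varphi_\tau p_j|\le4\delta\le\delta_1$.

Slice $\mathcal T$ by affine spaces parallel to $E_{p_0}$. The difference of two distinct points in one slice lies in $\mathcal C_{p_0}$. At step $j$ it is multiplied by the average of $DF_j$ over the segment joining the two solutions. This matrix is within $\delta_1$ of $DF^0(p_j)$, so by Lemma 2 the difference remains a nonzero vector of the cone.

Consider the map that evolves a slice to time $JT$ and then applies $\pi_p$ at the last reference point. We have just shown that it is injective. By Lemma 2 its Jacobian is at least the reciprocal of the product in Eq. (19). Its image lies in a ball of fixed radius. The change of variables formula bounds the volume of each slice, and Fubini's theorem gives Eq. (19).

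Suppose now that a solution has $\int_0^{JT}\Theta(\xi)\,dt\ge0$. Then its word satisfies
$$\prod_{k<J}\exp\Big(\epsilon T+\int_0^Ts\Theta(\varphi_tp^k)\,dt\Big)\ge1 .$$
Multiply the right side of Eq. (19) by this product, sum over all words, and use Eq. (17). The set of these initial states has volume at most
$$C\big(e^{2\epsilon T}e^{-3\epsilon T}\big)^J=Ce^{-\epsilon TJ}.$$
This is summable in $J$. By the Borel–Cantelli lemma, almost every solution satisfies
$$\limsup_{t\to\infty}\frac1t\int_0^t\Theta(\xi)\,dt'\le0 .$$

The two signs together put the time averages of $\Phi(\xi)$ asymptotically within $\theta/2$ of $\langle\Phi\rangle$. Finally, $z_i-S_i=\kappa P_i=O(\mu)$ for $t\ge\tau$. By uniform continuity, replacing $S_i$ by $z_i$ costs at most $\theta/2$ for small $\mu$. This proves (iii) and completes the proof of Theorem 1. ∎

## VI. CONCLUSION

We have proved that passive LA can impose any arrangement of coherent and incoherent nodes on a driven Lorenz network. The result holds for every graph of $z$ couplings and every bounded drive. It covers almost every initial condition in a ball that can be chosen to contain any bounded attractors of the uncontrolled network. It also identifies the statistics of the incoherent domain, which a positive Lyapunov exponent alone does not do.

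For the single-stage scheme, Eq. (9) is the exact threshold for global control at constant drive and $K\ge K_*$. At large strength that scheme synchronizes the nodes for every set point.

These results have limits. Theorem 1 uses high gain, its threshold $\mu_0$ is not explicit, and $\mu_0$ may depend on the graph. Its incoherent nodes follow a rescaled free Lorenz attractor, with $x$ and $y$ amplitudes of order $1/\mu$, in place of the desynchronized attractor of the uncontrolled ensemble. The bound in Theorem 3 is sufficient but is not claimed to be sharp. Whether the weak control $K=5$, $\varepsilon_2=4$ of Ref. [11] succeeds for almost every initial condition remains open.
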